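# A one-page proof of the EDCS matching theorem in general graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behnezhad proved that, in any graph, an edge-degree constrained subgraph (EDCS) with degree parameter $O(1/\varepsilon)$ contains a $(2/3-\varepsilon)$-approximate maximum matching. His proof uses the Gallai–Edmonds decomposition. We give a short direct proof with better constants. It extends a matching greedily and then augments once along disjoint paths of length three. The only result it quotes is the integrality of maximum flows.

## 1. Introduction

Graphs are finite and simple, and $\mu(G)$ denotes the size of a maximum matching of $G$. Let $H$ be a spanning subgraph of $G$, and write $d(v)$ for the degree of $v$ **in $H$**. For integers $\beta>\beta^-\ge 1$, the graph $H$ is a *$(\beta,\beta^-)$-EDCS* of $G$ [BS15] if

- **(P1)** $d(u)+d(v)\le\beta$ for every $uv\in E(H)$, and
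- **(P2)** $d(u)+d(v)\ge\beta^-$ for every $uv\in E(G)\setminus E(H)$.

### Previous results

The key property of an EDCS is that $\mu(H)\ge(2/3-O(\varepsilon))\,\mu(G)$ when $\beta^-\ge(1-\varepsilon)\beta$ and $\beta$ is large enough. It has been proved in the following forms.

| Source | Graphs | Sufficient $\beta$ | Main tools |
|---|---|---|---|
| Bernstein–Stein [BS15] | bipartite | $O(1/\varepsilon)$ | flow–cut duality |
| Bernstein–Stein [BS16] | general | $O(1/\varepsilon^3)$ | fractional matchings, probabilistic method |
| Assadi–Bernstein [AB19] | general | $O(\log(1/\varepsilon)/\varepsilon^2)$ | Hall's theorem, Chernoff bounds, Lovász Local Lemma |
| Behnezhad [Beh21] | general | $O(1/\varepsilon)$ | Gallai–Edmonds decomposition |

For bipartite graphs, Azarmehr, Behnezhad and Roghani [ABR24] also express the exact worst-case ratio as the value of a linear program.

To my knowledge, [Beh21] is the only previous proof of the linear bound for general graphs. Its precise statement is as follows.

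**Theorem A** [Beh21, Theorem 1.1]. *Let $0<\varepsilon\le1$, $\beta\ge 50/\varepsilon$ and $\beta^-\ge(1-\varepsilon/10)\beta$. Every $(\beta,\beta^-)$-EDCS $H$ of a graph $G$ satisfies $\mu(H)\ge(2/3-\varepsilon)\,\mu(G)$.*

### What is new

The contribution of this note is a short, elementary proof of the following slightly stronger statement.

**Theorem 1.** *Let $H$ be a $(\beta,\beta^-)$-EDCS of a graph $G$, and put $\lambda=1-\beta^-/\beta$. Then*
$$\mu(H)\ \ge\ \frac{2-4\lambda}{3}\,\mu(G).$$

Under the hypotheses of Theorem A we have $\lambda\le\varepsilon/10$, so the ratio is at least $2/3-2\varepsilon/15$. Thus Theorem 1 implies Theorem A. For the usual choice $\beta^-=\beta-1$, it shows that $\beta\ge 4/(3\varepsilon)$ suffices in place of $\beta\ge50/\varepsilon$.

We use one textbook fact.

**Integral flow theorem** [FF62]. *If a network with integer capacities has an $s$–$t$ flow of value $z$, then it has an $s$–$t$ flow of value at least $z$ that is an integer on every arc.*

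## 2. Proof of Theorem 1

Give each vertex $v$ the weight $f(v)=\varphi(d(v))$, where
$$\varphi(x)=\min\bigl\{2,\ \max\{0,\ 4x/\beta-1\}\bigr\}\qquad(x\in\mathbb R),$$
and write $f(S)=\sum_{v\in S}f(v)$. These weights satisfy

$$f(u)+f(v)\le 2\qquad\text{for } uv\in E(H),\tag{1}$$

$$f(u)+f(v)\ge 2-4\lambda\qquad\text{for } uv\in E(G)\setminus E(H),\tag{2}$$

$$f(v)/d(v)\le 1/d(u)\qquad\text{for } uv\in E(H).\tag{3}$$

Indeed, $\varphi(x)+\varphi(\beta-x)=2$, and $\varphi$ is nondecreasing with slope at most $4/\beta$. So (1) follows from $d(u)\le\beta-d(v)$, and (2) follows from $d(u)\ge\beta-d(v)-\lambda\beta$. Inequality (3) is trivial if $f(v)=0$. Otherwise, by AM–GM and (P1),
$$f(v)\,d(u)\ \le\ \frac{4\,d(u)\,d(v)}{\beta}-d(u)\ \le\ \frac{(d(u)+d(v))^2}{\beta}-d(u)\ \le\ d(v).$$

### Step 1: Choose a maximal matching

Let $M^*$ be a maximum matching of $G$, and start with $M=M^*\cap E(H)$. Let $F$ denote the set of *free* vertices, those not covered by the current matching $M$. The edges of $M^*\setminus E(H)$ are disjoint and have both ends free. So (2) and $f\ge0$ give
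$$2|M|+f(F)\ \ge\ (2-4\lambda)\,\mu(G).\tag{4}$$

Now extend $M$ greedily to a maximal matching of $H$. Adding an edge $uv$ changes the left side of (4) by $2-f(u)-f(v)$, which is nonnegative by (1). So (4) still holds. From now on, $M$ and $F$ are fixed.

### Step 2: Attach free vertices to matched vertices

**Claim.** *There is a set $J$ of at least $f(F)$ edges of $H$, each joining a free vertex to a matched vertex, such that*

- *(a) each free vertex lies on at most two edges of $J$;*
- *(b) no free vertex is joined by $J$ to both ends of an edge of $M$;*
- *(c) each matched vertex lies on at most one edge of $J$.*

*Proof.* Let $vu\in E(H)$ with $v$ free. By maximality, $u$ lies on an edge $e\in M$. Associate with $vu$ the route
$$s\ \xrightarrow{\ 2\ }\ v\ \xrightarrow{\ 1\ }\ (v,e)\ \xrightarrow{\ 1\ }\ u\ \xrightarrow{\ 1\ }\ t,$$
where $s$, $t$ and $(v,e)$ are new nodes and the labels are capacities. Form a network from the union of these routes, keeping one copy of each arc.

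Send $f(v)/d(v)$ units along the route of each $vu$. By (3), this amount is at most $1/d(u)$. It is therefore at most $1/2$, since $u$ is adjacent to both $v$ and its partner in $M$. The capacities are respected:

- The first arc is used by $d(v)$ routes, so it carries $f(v)\le2$.
- Each middle arc is used by at most two routes, so it carries at most $1$.
- The last arc is used by at most $d(u)$ routes, so it carries at most $1$.

This flow has value $f(F)$, as isolated vertices have weight $0$. Take an integral flow of value at least $f(F)$, and let $J$ consist of the edges $vu$ whose arc $(v,e)\to u$ carries one unit. Then $|J|$ is the value of that flow. The capacities of the first, second and last arcs give (a), (b) and (c), respectively. $\square$

### Step 3: Augment

By (c), $J$ covers $|J|$ distinct matched vertices. So at least $|J|-|M|$ edges $uu'\in M$ have both ends covered by $J$, say by $vu$ and $u'v'$. By (b) we have $v\ne v'$, so each such edge gives an augmenting path $v,u,u',v'$ for $M$.

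Two of these paths can meet only at a free vertex, so by (a) each meets at most two others. Repeatedly pick a path and discard those that meet it. This selects at least a third of the paths, and the selected paths are vertex-disjoint. Augmenting $M$ along all of them and applying (4) gives
$$\mu(H)\ \ge\ |M|+\frac{|J|-|M|}{3}\ \ge\ \frac{2|M|+f(F)}{3}\ \ge\ \frac{2-4\lambda}{3}\,\mu(G).\qquad\blacksquare$$

## 3. Comparison and credit

**Why the proof is shorter.** The proof in [Beh21] starts from a maximum matching of $H$. It follows augmenting paths of arbitrary length through the Gallai–Edmonds decomposition and classifies them into two types. It then builds an auxiliary bipartite graph and combines two average-degree estimates with an error term for the odd components. The proof in [AB19], which needs a larger $\beta$, first treats bipartite graphs and then reduces to them by a random bipartition.

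Here the matching need only be maximal, because (1) makes every greedy extension safe. No structure theorem or min–max formula for non-bipartite matching is used, and neither is randomness. Odd cycles matter in just one place: a would-be augmenting path of length three might close into a triangle. The unit capacity on the arc $v\to(v,e)$ prevents this at no cost.

**Borrowed ideas.** Building a fractional solution from the degrees of an EDCS goes back to Bernstein and Stein [BS16]. Inequality (3) is an edge-by-edge form of the degree-balancing property in [BS15, AB19].

Extracting length-three augmenting paths from a maximal matching and a bounded-degree set of attached edges is a standard technique in streaming algorithms [EHM16, KT17]. The greedy selection in Step 3 is the case $b=2$ of the $1/(2b-1)$ bound noted in [BKSW23].

The new ingredient is the invariant (4) with the symmetric weight function $\varphi$. The same weights survive greedy extension and define a feasible flow.
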